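\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\hgt}{ht}

\title{Somos Recurrences for the Hankel Determinants of Quadratic Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Xin proved that the Hankel determinants of one quadratic series are the Somos-4 numbers. We show that the Hankel determinants of every quadratic series, over any field, eventually satisfy a Somos recurrence of order at most $2^{g+1}$, where $2g+2$ is the degree of the discriminant. This order is best possible for every $g$. We also prove a converse, which characterizes the series of degree at most two by a finite rank property of Hankel determinants.
\end{abstract}

\maketitle

\section{Introduction}

Let $F(x)=\sum_{n\ge0}f_nx^n$ be a power series over a field $K$. Its Hankel determinants are $h_n(F)=\det(f_{i+j})_{0\le i,j<n}$, with $h_0(F)=1$. A \emph{Somos relation of order $k$} for a sequence $(s_n)$ is an identity
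$$\sum_{0\le j\le k/2}\gamma_j\,s_{n-j}s_{n-k+j}=0$$
with constant coefficients and $\gamma_0\ne0$.

Somos conjectured, and Xin \cite{Xin} proved, that the Hankel determinants of the series $Q=(1-x)/(1-2x-x^2Q)$ satisfy
\begin{equation}\label{e-somos4}
s_ns_{n-4}=s_{n-1}s_{n-3}+s_{n-2}^2 .
\end{equation}
The underlying curve has genus one. Larger families of genus one were treated in \cite{CH,CHX,WZ}, and Liu, Wang and Zhang \cite{LWZ} removed the nonvanishing hypotheses from \cite{WZ}. In genus two, van der Poorten \cite{vdP} found a relation of order $6$ in a special case, and Hone \cite{Hone} proved a relation of order $8$ for generic parameters. Hone also explained that a conjectural analytic formula for the determinants would give Somos relations in every genus. Beyond genus two we know of such relations only for special series, such as those of Han and Pedon \cite{HP}.

The general problem can be set up as follows. A \emph{$g$-triple} $(a,b,c)$ consists of polynomials in $K[x]$ with $\deg a\le g$, $\deg c\le g$, $\deg b\le g+1$ and $b(0)=1$. It determines two power series
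$$F=\frac{a}{b-x^2cF},\qquad F^*=\frac{c}{b-x^2aF^*}.$$
We call $F$ the series of the triple. The sequence of the triple is defined on all of $\mathbb Z$ by $s_n=h_n(F)$ and $s_{-n}=h_n(F^*)$ for $n\ge0$. Two-sided sequences of this kind were studied by Hone \cite{Hone} and by Chang and Liu \cite{CL}.

\begin{theorem}\label{t-rank}
For every $g$-triple over any field and for $e\in\{0,1\}$, the matrix
$$M_e=(s_{m+n+e}\,s_{m-n})_{m,n\in\mathbb Z}$$
has rank at most $2^g$. Hence $(s_n)_{n\in\mathbb Z}$ satisfies a Somos relation of even order at most $2^{g+1}$, and one of odd order at most $2^{g+1}+1$.
\end{theorem}

The determinants may vanish, and the curve may be singular. For instance, the $1$-triple $(1-x,1-2x,1)$ has $F=Q$ and $(s_{-2},\dots,s_3)=(1,1,1,1,2,3)$. In the columns $n=0,1,2$ of $M_0$, the rows $m=0,1$ read $(1,1,2)$ and $(1,2,3)$. Since the rank is at most $2$, in every row the third entry is the sum of the first two. This is \eqref{e-somos4}.

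\begin{theorem}\label{t-sharp}
Let $\xi_1,\dots,\xi_g$ be indeterminates. There is a $g$-triple over $K(\xi_1,\dots,\xi_g)$ for which any $2^g$ distinct columns $n\ge0$ of $M_e$ are linearly independent, even on the rows $m\ge m_0$ alone, for any $m_0$. In particular its Hankel determinants satisfy no Somos relation of order less than $2^{g+1}$, even for large $n$ only.
\end{theorem}

For a general series one has to discard finitely many terms. We say that $(t_n)_{n\ge0}$ has \emph{eventual rank at most $r$} over a field if there are an integer $n_0$ and vectors $u(m),v(n)$ of length $r$ over that field such that
\begin{equation}\label{e-rank}
t_{m+n}t_{m-n}=u(m)\cdot v(n)\qquad(n\ge0,\ m-n\ge n_0).
\end{equation}
This adapts the notion of rank of Avdeeva and Bykovskii \cite{AB}; see also \cite{Bel}.

\begin{cor}\label{c-all}
Let $F\in K[[x]]$ have degree two over $K(x)$. Let $G=z^{-1}F(1/z)$ be a root of $\alpha X^2+\beta X+\gamma$, where $\alpha,\beta,\gamma\in K[z]$ are coprime, and define $g$ by $\deg(\beta^2-4\alpha\gamma)=2g+2$. Then $(h_n(F))$ has eventual rank at most $2^g$, and it satisfies a Somos relation of order at most $2^{g+1}$ for all large $n$.
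\end{cor}

Kronecker's theorem says that $F$ is rational if and only if $h_n(F)=0$ for all large $n$. No condition on the $h_n(F)$ alone can recognize quadratic series, because every $J$-fraction with partial numerators $x^2$ has $h_n=1$. We therefore use the Hankel determinants
$$P_n(z)=\det(zf_{i+j}-f_{i+j+1})_{0\le i,j<n},$$
whose coefficient of $z^n$ is $h_n(F)$.

\begin{theorem}\label{t-converse}
Over any field $K$, a series $F\in K[[x]]$ is rational or quadratic over $K(x)$ if and only if the sequence $(P_n(z))$ has finite eventual rank over $K(z)$.
\end{theorem}

For a smooth complex curve the bound $2^g$ is what theta functions predict, since it is the dimension of the space of second order theta functions; see \cite{BEH,Hone} for this approach. Our proof is algebraic. As in \cite{Xin}, we iterate the quadratic transformation of Sulanke and Xin \cite{SX}, and as in \cite{LWZ} we pass from generic to arbitrary parameters by specialization. We then write each entry of $M_e$ as a Pfaffian, using a confluent form of an identity of Okada \cite{Okada}. The resulting formula is an analogue of the Pfaffian addition formula for hyperelliptic sigma functions of Buchstaber, Enolskii and Leykin \cite{BEL}. Theorem \ref{t-converse} needs different arguments, which are given in the last section.

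\section{Transforming the quadratic equation}

Following \cite{GX}, we identify a series $W(x,y)$ with its matrix of coefficients, indexed from $0$. We write $W\sim W'$ if $W=\phi(x)\phi(y)W'$ for a power series $\phi$ with $\phi(0)=1$. This is a unitriangular congruence, so it preserves leading principal minors and leading Pfaffians. Put $\partial U=U(y)-U(x)$. If $U=xF$, then $\partial U/(y-x)$ is the Hankel matrix of $F$.

The first lemma is known \cite{SX,Han}. We include the proof because we need \eqref{e-partial}.

\begin{lemma}\label{l-step}
Suppose $F=\lambda x^{d-1}/(u-x^{d+1}F_1)$, where $\lambda\ne0$, $d\ge1$, and $u$ is a polynomial of degree at most $d$ with $u(0)=1$. Then for $n\ge d$,
$$h_n(F)=(-1)^{\binom d2}\lambda^nh_{n-d}(F_1).$$
\end{lemma}

\begin{proof}
Let $U=xF$ and $U_1=xF_1$, so that $\lambda/U=u/x^d-U_1$. From $\partial U=-U(x)U(y)\,\partial(1/U)$ we get
\begin{equation}\label{e-partial}
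\partial U\sim\lambda\bigl(y^du(x)-x^du(y)+x^dy^d\,\partial U_1\bigr).
\end{equation}
After division by $y-x$ the bracket is block diagonal. Its first block is $d$ by $d$, with ones on the antidiagonal and zeros above it. Its second block is the Hankel matrix of $F_1$.
\end{proof}

The \emph{discriminant} of a triple is $\Delta=b^2-4x^2ac$. The next lemma extends \cite[Lemma 1]{Xin} to all $g$ and to negative indices.

\begin{lemma}\label{l-shift}
Let $(a,b,c)$ be a $g$-triple with $\lambda=a(0)\ne0$. Let $t$ be the polynomial of degree at most $1$ with $at\equiv\lambda b\pmod{x^2}$, and put
$$c_1=a/\lambda,\qquad b_1=2c_1t-b,\qquad a_1=(c_1t^2-bt+\lambda x^2c)/x^2 .$$
Then $(a_1,b_1,c_1)$ is a $g$-triple with the same discriminant, and its sequence is $s'_n=\lambda^{-n-1}s_{n+1}$ for $n\in\mathbb Z$.
\end{lemma}

\begin{proof}
The degrees and the discriminant are checked directly. Since $\lambda/F\equiv t\pmod{x^2}$, we may write $F=\lambda/(t-x^2F_1)$. Substituting this into $bF-x^2cF^2=a$ gives $b_1F_1-x^2c_1F_1^2=a_1$. So $F_1$ is the series of $(a_1,b_1,c_1)$, and Lemma \ref{l-step} gives the formula for $n\ge0$.

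Now apply the same construction to $(c_1,b_1,a_1)$. We have $c_1(0)=1$, the polynomial $t$ is unchanged, and the result is $(\lambda c,b,a/\lambda)$, whose series is $\lambda F^*$. Hence $s'_{-n}=h_{n-1}(\lambda F^*)=\lambda^{n-1}s_{1-n}$ for $n\ge1$.
\end{proof}

For a series $F$ that is not rational we use the continued fraction of $G=z^{-1}F(1/z)$ in $K((1/z))$, where $\deg$ denotes the highest exponent of $z$. Put $G_0=G$ and
\begin{equation}\label{e-cf}
G_k=\frac{\lambda_k}{A_k-G_{k+1}},
\end{equation}
where $\lambda_k\in K^\times$, $A_k\in K[z]$ is monic of degree $d_k\ge1$, and $\deg G_{k+1}<0$. Write $G_k=z^{-1}F_k(1/z)$ and $\nu_k=d_0+\dots+d_{k-1}$. By Lemma \ref{l-step}, for each $k$ there are $\kappa,\mu\in K^\times$ with
\begin{equation}\label{e-tail}
h_n(F)=\kappa\mu^nh_{n-\nu_k}(F_k)\qquad(n\ge\nu_k).
\end{equation}
We shall use the standard fact that $K((1/z))$ is separable over $K(z)$. In particular, if $F$ is quadratic, then $G_k$ has a conjugate $\bar G_k\ne G_k$, which also lies in $K((1/z))$. The following is the classical reduction of a quadratic irrational.

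\begin{lemma}\label{l-reduce}
Let $F$ and $g$ be as in Corollary \ref{c-all}. Then $\deg\bar G_k>0$ for some $k$, and for every such $k$ the series $F_k$ is the series of a $g$-triple.
\end{lemma}

\begin{proof}
The conjugates also satisfy \eqref{e-cf}, so
$$G_{k+1}-\bar G_{k+1}=\lambda_k(G_k-\bar G_k)/(G_k\bar G_k).$$
If $\deg\bar G_k\le0$ for all $k$, then the integers $\deg(G_k-\bar G_k)$ are at most $0$ and strictly increasing, which is impossible.

Substituting \eqref{e-cf} into a quadratic equation for $G_k$, and multiplying by $(A_k-G_{k+1})^2/\lambda_k$, gives an equation for $G_{k+1}$ with the same discriminant. So $G_k$ is a root of some $\alpha_kX^2+\beta_kX+\gamma_k\in K[z][X]$ whose discriminant $\alpha_k^2(G_k-\bar G_k)^2$ has degree $2g+2$.

If $\deg\bar G_k>0$, then $\deg\alpha_k+\deg\bar G_k=g+1$. Therefore $\deg\alpha_k\le g$, while $\beta_k=-\alpha_k(G_k+\bar G_k)$ has degree $g+1$ and $\gamma_k=\alpha_kG_k\bar G_k$ has degree at most $g$. Scale the equation so that $-\beta_k$ is monic, and take $a=x^g\gamma_k(1/x)$, $b=-x^{g+1}\beta_k(1/x)$ and $c=x^g\alpha_k(1/x)$.
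\end{proof}

\section{Writing the products as Pfaffians}

In the two lemmas of this section the field has characteristic zero. We write $\Pf_NW$ for the Pfaffian of the leading $N$ by $N$ block of a skew-symmetric $W$. The first lemma is a confluent case of \cite[Theorem 4.7]{Okada}, and we prove it directly.

\begin{lemma}\label{l-pf}
Let $F,\tilde F$ be power series, let $U=xF$ and $V=x\tilde F$, and put $W=\partial U\,\partial V/(y-x)$. Then for $n\ge0$,
$$\Pf_{2n}W=h_n(F)h_n(\tilde F),\qquad \Pf_{2n+2}(\partial U+xyW)=h_{n+1}(F)h_n(\tilde F).$$
\end{lemma}

\begin{proof}
We prove the first identity by induction on $n$, the case $n=0$ being trivial. It is a polynomial identity in the coefficients, so we may assume that $\lambda=F(0)$ and $\tilde\lambda=\tilde F(0)$ are nonzero. Apply \eqref{e-partial} with $d=1$ to both series. With $W_1=\partial U_1\,\partial V_1/(y-x)$ we obtain
$$W\sim\lambda\tilde\lambda\bigl(y-x+xy(\partial U_1+\partial V_1)+x^2y^2W_1\bigr).$$
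The only nonzero entry in row $0$ of the bracket is a $1$ in column $1$. Deleting the rows and columns $0$ and $1$ leaves $W_1$. Hence $\Pf_{2n}W=(\lambda\tilde\lambda)^n\Pf_{2n-2}W_1$, and Lemma \ref{l-step} completes the induction.

For the second identity, apply the first to $F$ and $\hat F=1/(1-x^2\tilde F)$. Here $h_{n+1}(\hat F)=h_n(\tilde F)$, and $\partial(x\hat F)\sim y-x+xy\,\partial V$ by \eqref{e-partial}.
\end{proof}

For the two series of a triple, almost all of this matrix is determined by the discriminant.

\begin{lemma}\label{l-span}
Fix $\Delta$ and $e\in\{0,1\}$. The sequences $(s_{n+e}s_{-n})_{n\ge0}$ of all $g$-triples with discriminant $\Delta$ lie in one vector space of dimension at most $2^g$.
\end{lemma}

\begin{proof}
Let $C=1/(b-x^2acC)$ and $w=x^2acC$. Then $F=aC$ and $F^*=cC$. The series $\delta=b-2w$ is the square root of $\Delta$ with constant term $1$, and we have $w=(b-\delta)/2$ and $1/C=(b+\delta)/2$.

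Take $\tilde F=F^*$ in Lemma \ref{l-pf} and put $\Omega=W/(C(x)C(y))$. Since $UV=wC$,
\begin{align*}
(y-x)\,\Omega&=\frac{w(x)}{C(y)}+\frac{w(y)}{C(x)}-xy\bigl(a(x)c(y)+a(y)c(x)\bigr)\\
&=\frac{b(x)b(y)-\delta(x)\delta(y)}2-xy\bigl(a(x)c(y)+a(y)c(x)\bigr).
\end{align*}
So for two $g$-triples with the same discriminant, the difference of the two series $\Omega$ is a polynomial of degree at most $g$ in each variable. We can therefore write $\Omega=A+B$, where $A$ is supported on the indices $0,\dots,g$ and $B$ depends only on $\Delta$.

Lemma \ref{l-pf} gives
\begin{align*}
s_ns_{-n}&=\Pf_{2n}(A+B),\\
s_{n+1}s_{-n}&=\Pf_{2n+2}(A'+B'),\qquad A'=ya(y)-xa(x)+xyA,\quad B'=xyB.
\end{align*}
For the second line, note that $\partial U+xyW$ is the matrix $W$ bordered by the coefficients of $F$. The congruence that takes $W$ to $\Omega$ takes this border to $F/C=a$.

Now use the expansion \cite[Lemma 4.2]{Stem}
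$$\Pf(A+B)=\sum_S\pm\Pf(A_S)\Pf(B_{S^c}).$$
Here $S$ runs over the even subsets of the index set, $A_S$ and $B_{S^c}$ are principal submatrices, and the sign depends only on $S$. For $e=0$ only the even subsets of $\{0,\dots,g\}$ contribute. For $e=1$ only the even subsets of $\{0,\dots,g+1\}$ that contain $0$ contribute, because row $0$ of $B'$ vanishes. In both cases there are $2^g$ such subsets.

In each term the first Pfaffian does not depend on $n$, and the second depends only on $\Delta$, $S$ and $n$. We take the second to be $0$ when $S$ is not contained in the index set. These $2^g$ sequences in $n$ span the required space.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-rank}]
Each $s_n$ is a polynomial over $\mathbb Z$ in the coefficients of $a,b,c$, and hence so is each minor of $M_e$. It suffices to treat indeterminate coefficients over $\mathbb Q$. The triple $(1,1,1)$ is fixed by Lemma \ref{l-shift}, so its sequence is identically $1$. Thus no $s_n$ is the zero polynomial.

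Since $a(0)=s_1$ for any triple, Lemma \ref{l-shift} can be iterated indefinitely. After $m\ge0$ steps it gives a $g$-triple with discriminant $\Delta$ and sequence $(\kappa\mu^ns_{m+n})_{n}$, for some nonzero $\kappa$ and $\mu$. So row $m$ of $M_e$, restricted to $n\ge0$, lies in the space of Lemma \ref{l-span}. The triple $(c,b,a)$ has the same discriminant and the reversed sequence. Its row $m$ is row $-m-e$ of $M_e$, so the negative rows lie in that space too. Finally, the columns $n$ and $-n-e$ are equal. Hence the rank is at most $2^g$.

Over any field, a linear dependence among the columns $0,1,\dots,2^g$ of $M_e$ is a Somos relation of the stated order.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-all}]
Choose $k$ as in Lemma \ref{l-reduce}, apply Theorem \ref{t-rank} to $F_k$, and use \eqref{e-tail}. The factor $\kappa\mu^n$ only rescales the rows of $M_0$.
\end{proof}

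\section{Attaining the bound}

For $D\subseteq\{1,\dots,g\}$ and $k\ge0$, put
$$V_D(k)=\sum_{\epsilon\in\{\pm1\}^D}\ \prod_{i\in D}\xi_i^{k\epsilon_i}\prod_{\substack{i,j\in D\\ i<j}}\bigl(2-\xi_i^{\epsilon_i}\xi_j^{-\epsilon_j}-\xi_i^{-\epsilon_i}\xi_j^{\epsilon_j}\bigr).$$

\begin{lemma}\label{l-det}
For integers $0\le k_1<\dots<k_{2^g}$, the square matrix $(V_D(k_l))_{D,l}$ is nonsingular.
\end{lemma}

\begin{proof}
We use induction on $g$, starting from $V_\emptyset=1$. Let $D\subseteq\{1,\dots,g-1\}$. Then $V_D(k)$ does not involve $\xi_g$, and $V_{D\cup\{g\}}(k)$ has degree at most $k+|D|$ in $\xi_g$. For $k\ge1$ the coefficient of $\xi_g^{k+|D|}$ comes from $\epsilon_g=1$ alone, and it equals $(-1)^{|D|}V_D(k-1)$.

Take the Laplace expansion along the rows whose index contains $g$. The highest possible power of $\xi_g$ arises only when these rows are matched with the larger half of the $k_l$, all of which are positive. Its coefficient is
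$$\pm\det\bigl(V_D(k_l)\bigr)_{l\le2^{g-1}}\cdot\det\bigl(V_D(k_l-1)\bigr)_{l>2^{g-1}},$$
with $D\subseteq\{1,\dots,g-1\}$ in both factors. This is nonzero by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-sharp}]
Let $G^\circ=1/(z-G^\circ)$ be the series in $1/z$ that belongs to the triple $(1,1,1)$. Its Hankel determinants are $1$, and its monic orthogonal polynomials $\pi_n$ are given by
$$\pi_n(\xi+\xi^{-1})=(\xi^{n+1}-\xi^{-n-1})/(\xi-\xi^{-1}).$$
Put $z_i=\xi_i+\xi_i^{-1}$ and $\Pi=\prod_{i=1}^g(z_i-z)$. Let $R$ be the polynomial part of $\Pi G^\circ$, and let $G=\Pi G^\circ-R$. Then $G$ is a root of $(X+R)^2-z\Pi(X+R)+\Pi^2$. The discriminant $\Pi^2(z^2-4)$ has degree $2g+2$, and the other root $z\Pi-2R-G$ has degree $g+1$. By Lemma \ref{l-reduce} with $k=0$, $G$ belongs to a $g$-triple.

The moment functional of $G$ is that of $G^\circ$ multiplied by $\Pi$. The determinantal form of Christoffel's formula (see \cite{Kratt}) therefore gives, for $n\ge0$,
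$$s_n=\frac{\det(\pi_{n+j-1}(z_i))_{1\le i,j\le g}}{\prod_{i<j}(z_j-z_i)}.$$
Expanding each row into its two terms and evaluating the Vandermonde determinants, we find
$$s_n=\kappa\sum_{\epsilon\in\{\pm1\}^g}w_\epsilon\,\xi^{n\epsilon},\qquad w_\epsilon=\prod_i\epsilon_i\xi_i^{\epsilon_i}\prod_{i<j}(\xi_j^{\epsilon_j}-\xi_i^{\epsilon_i}).$$
Here $\xi^\epsilon=\prod_i\xi_i^{\epsilon_i}$, and $\kappa\ne0$ does not depend on $n$.

Fix $n\ge0$ and put $k=2n+e$. For $m\ge n$ we have
$$s_{m+n+e}s_{m-n}=\kappa^2\sum_{\epsilon,\epsilon'}w_\epsilon w_{\epsilon'}\,\xi^{(2m+e)(\epsilon+\epsilon')/2}\,\xi^{k(\epsilon-\epsilon')/2}.$$
As a function of $m$, this is a combination of the geometric sequences $\xi^{(2m+e)\eta}$ with $\eta\in\{-1,0,1\}^g$. Their ratios are distinct, so they are linearly independent on every tail.

Take $\eta$ equal to $0$ on $D$ and to $1$ elsewhere. Then $\epsilon'=-\epsilon$ on $D$, and $\epsilon'=\epsilon=1$ elsewhere. In $w_\epsilon w_{\epsilon'}$ only the factors with both $i$ and $j$ in $D$ depend on $\epsilon$, and they are the factors in the definition of $V_D$. So the coefficient of $\xi^{(2m+e)\eta}$ is $\kappa_DV_D(k)$, where $\kappa_D\ne0$ does not depend on $k$. A dependence among $2^g$ columns would now contradict Lemma \ref{l-det}.

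A Somos relation of order less than $2^{g+1}$ is a dependence among at most $2^g$ columns, so there is none.
\end{proof}

\section{Recovering the quadratic equation}

Let $F$ be a series that is not rational, with continued fraction \eqref{e-cf}. Consider the recurrence
\begin{equation}\label{e-rec}
y_{k+1}=A_ky_k-\lambda_ky_{k-1}\qquad(k\ge0).
\end{equation}
Let $q$ and $p$ be the solutions with $(q_{-1},q_0)=(0,1)$ and $(p_{-1},p_0)=(-1,0)$, and put $r_k=q_kG-p_k$. By induction,
$$r_k=G_0G_1\cdots G_k,\qquad\deg q_k=\nu_k,\qquad\deg r_k=-\nu_{k+1},\qquad q_{k-1}p_k-q_kp_{k-1}\in K^\times .$$
Define $k(n)$ by $\nu_{k(n)}\le n<\nu_{k(n)+1}$. The next lemma is the familiar block structure of Pad\'e approximation.

\begin{lemma}\label{l-block}
Let $k=k(n)$. Then $P_n=\kappa_nq_k$ with $\kappa_n\in K$, and $\kappa_n\ne0$ exactly when $n=\nu_k$ or $n=\nu_{k+1}-1$.
\end{lemma}

\begin{proof}
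By column operations, $P_n$ is the determinant of the $n$ by $n+1$ matrix $(f_{i+j})$ bordered by the row $(1,z,\dots,z^n)$. So $P_n\ne0$ exactly when the kernel of that matrix has dimension one, and then $P_n$ spans the kernel.

The kernel consists of the polynomials $\tilde q$ of degree at most $n$ such that $\deg(\tilde qG-\tilde p)<-n$ for some polynomial $\tilde p$. For such a pair, the polynomial $\tilde qp_k-q_k\tilde p=q_k(\tilde qG-\tilde p)-\tilde qr_k$ has negative degree, so it vanishes. As $p_k$ and $q_k$ are coprime, the kernel is
$$\{wq_k:\ \deg w\le\min(n-\nu_k,\ \nu_{k+1}-n-1)\}.\qedhere$$
\end{proof}

We also need to know that finitely many Somos relations imply all the others.

\begin{lemma}\label{l-noether}
Fix integers $\rho,L\ge0$ and elements $c_i(n)$ of a field, for $0\le i\le\rho<n$. Let $Z_N$ be the set of sequences $(t_j)_{j\ge0}$ in that field such that $(t_j,t_{j+2},\dots,t_{j+2L})\ne0$ for every $j$, and
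\begin{equation}\label{e-col}
t_{m+n}t_{m-n}=\sum_{i=0}^\rho c_i(n)\,t_{m+i}t_{m-i}
\end{equation}
whenever $\rho<n\le N$ and $m\ge n$. Then $Z_N$ is independent of $N$ for large $N$.
\end{lemma}

\begin{proof}
Put $N_1=\rho+L+1$. For $t\in Z_{N_1}$ and $j\ge2N_1$, there is an $n$ with $\rho<n\le N_1$ and $t_{j-2n}\ne0$. Then \eqref{e-col} with $m=j-n$ expresses $t_j$ as a polynomial in earlier terms divided by $t_{j-2n}$.

So the first $2N_1$ terms embed $Z_{N_1}$ in affine space. Give it the induced Zariski topology, which is Noetherian. By induction on $j$, near each point of $Z_{N_1}$ the term $t_j$ is a quotient of polynomials in the first $2N_1$ terms, with nonvanishing denominator. Hence any polynomial equation in finitely many $t_j$ defines a closed subset. The $Z_N$ with $N\ge N_1$ thus form a descending chain of closed sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-converse}]
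The $P_n$ are the Hankel determinants of the series $((zx-1)F+f_0)/x$ over $K(z)$. If $F$ is rational or quadratic, then so is this series. Kronecker's theorem or Corollary \ref{c-all} then gives finite eventual rank.

Conversely, suppose that $F$ is not rational and that $t_n=P_n$ satisfies \eqref{e-rank} over $K(z)$. We show in five steps that $G$ is quadratic.

\smallskip\noindent\emph{Step 1: the $d_k$ are bounded.}
Suppose $\nu_k\ge n_0$ and $d_k\ge4$. Put $n=\lfloor d_k/2\rfloor$ and $m=\nu_k+n$. By Lemma \ref{l-block}, $P_{m+n}P_{m-n}\ne0$, while $P_{m-n'}=0$ for $0\le n'<n$. So $v(n)$ is not in the span of the earlier $v(n')$. This can happen for only finitely many $n$. Hence $d_k\le L$ for some $L$ and all $k$.

We note two consequences. Each interval $[j,j+L]$ with $j\ge0$ contains a pair $\nu_k-1,\nu_k$, so
\begin{equation}\label{e-nonzero}
(\kappa_j,\kappa_{j+2},\dots,\kappa_{j+2L})\ne0\qquad(j\ge0).
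\end{equation}
Also, by running \eqref{e-rec} forwards or backwards, every solution satisfies
\begin{equation}\label{e-local}
y_{k'}=\phi\,y_k+\psi\,y_{k-1},\qquad \deg\phi,\ \deg\psi\le L|k'-k|,
\end{equation}
with $\phi,\psi\in K[z]$ depending only on $k$ and $k'$.

\smallskip\noindent\emph{Step 2: the numerators satisfy the same relations.}
Choose $\rho$ so that $v(0),\dots,v(\rho)$ span all the $v(n)$, and write $v(n)=\sum_{i\le\rho}c_i(n)v(i)$. Then $t=P$ satisfies \eqref{e-col} for $n>\rho$ and $m-n\ge n_0$. Put $Q_n=\kappa_np_{k(n)}$ and let $\varepsilon$ be an indeterminate. We claim that there is an $n_1$ such that $t=P+\varepsilon Q$ satisfies \eqref{e-col} for all $n>\rho$ and $m-n\ge n_1$.

First fix $n$, and let $k=k(m)$. Substitute $t_j=\kappa_jy_{k(j)}$ in \eqref{e-col}, where $y$ is any solution of \eqref{e-rec}, and clear the denominators of the $c_i(n)$. By \eqref{e-local}, the difference of the two sides is
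$$\psi_0y_k^2+\psi_1y_ky_{k-1}+\psi_2y_{k-1}^2,$$
where the $\psi_j\in K[z]$ do not depend on $y$ and have degrees bounded independently of $m$. For large $m$ this vanishes at $y=q$. Since $q_k$ and $q_{k-1}$ are coprime, $q_k$ divides $\psi_2$. As $\deg q_k\to\infty$, we get $\psi_2=0$ for large $m$, and then $\psi_1=\psi_0=0$ in the same way.

So for each $n$, the sequence $P+\varepsilon Q$ satisfies \eqref{e-col} for all large $m$. By \eqref{e-nonzero}, for every $N$ some tail of it lies in the set $Z_N$ of Lemma \ref{l-noether}, taken over $K(z,\varepsilon)$. Choosing $N$ beyond the point where $Z_N$ stabilizes proves the claim.

\smallskip\noindent\emph{Step 3: relations with coefficients in $K$.}
By Step 2, the binary quadratic forms
$$S_{m,n}=(P_{m+n}X+Q_{m+n}Y)(P_{m-n}X+Q_{m-n}Y)$$
satisfy $S_{m,n}=\sum_{i\le\rho}c_i(n)S_{m,i}$ for $n>\rho$ and $m-n\ge n_1$. The discriminant of $S_{m,n}$ is $E(m+n,m-n)^2$, where $E(j,j')=P_jQ_{j'}-Q_jP_{j'}$.

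Let $y=qX+pY$ and $k=k(m)$. The change of variables from $(X,Y)$ to $(y_k,y_{k-1})$ has its determinant in $K^\times$. In the new variables, \eqref{e-local} shows that $S_{m,0},\dots,S_{m,\rho}$ have coefficients in $K[z]$ of bounded degree. Taking discriminants gives
$$E(m+n,m-n)^2=\sum_{0\le i\le i'\le\rho}c_i(n)c_{i'}(n)\,D_{ii'}(m),$$
where the $D_{ii'}(m)\in K[z]$ do not depend on $n$ and have degrees bounded independently of $m$. The tuples $(D_{ii'}(m))$ therefore lie in a $K$-vector space of some finite dimension $R$.

It follows that whenever $n>\rho$ and $m_0,\dots,m_R\ge n+n_1$, there are $\theta_j\in K$, not all zero, such that
\begin{equation}\label{e-E}
\sum_{j=0}^R\theta_j\,E(m_j+n,m_j-n)^2=0 .
\end{equation}

\smallskip\noindent\emph{Step 4: an equation of bounded degree for each $G_i$.}
Fix $i\ge1$ with $\nu_i\ge n_1$, and let $l$ be large. Put $w=R(L+1)$ and $N=\lceil(\nu_l-\nu_i)/2\rceil$. By \eqref{e-nonzero}, for each $k\in[i,i+w]$ there is an $n\in[N,N+L]$ with $\kappa_{\nu_k+2n}\ne0$. By the pigeonhole principle, one $n$ serves for $R+1$ values $k_0<\dots<k_R$. The indices $l_j=k(\nu_{k_j}+2n)$ satisfy
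$$l\le l_0\le\dots\le l_R\le l+(w+2)L+1 .$$
Apply \eqref{e-E} with $m_j=\nu_{k_j}+n$, and absorb the nonzero factors $\kappa$ into the $\theta_j$. Since $q_{l'}p_k-p_{l'}q_k=r_{l'}q_k-q_{l'}r_k$, we obtain
\begin{equation}\label{e-qr}
\sum_j\theta_j\,(q_{l_j}r_{k_j}-r_{l_j}q_{k_j})^2=0,
\end{equation}
where the $\theta_j\in K$ are not all zero.

By \eqref{e-local} there are polynomials $\ell_j(X)$ and $\ell'_j(Y)$ of degree at most one over $K[z]$ such that every solution satisfies
$$y_{k_j}=y_{i-1}\,\ell_j(y_i/y_{i-1}),\qquad y_{l_j}=y_l\,\ell'_j(y_{l-1}/y_l)$$
when the quotients are defined. Put
$$\Phi_{i,l}(X,Y)=\sum_j\theta_j\,\ell_j(X)^2\,\ell'_j(Y)^2,\qquad \eta_l=q_{l-1}/q_l .$$
The degree of $\Phi_{i,l}$ in $z$ is at most a constant $h$ that is independent of $i$ and $l$. Since $G_i=r_i/r_{i-1}$,
$$\Phi_{i,l}(G_i,\eta_l)=\frac{\sum_j\theta_jq_{l_j}^2r_{k_j}^2}{q_l^2r_{i-1}^2},\qquad
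\Phi_{i,l}(q_i/q_{i-1},\eta_l)=\frac{\sum_j\theta_jq_{l_j}^2q_{k_j}^2}{q_l^2q_{i-1}^2}.$$
By \eqref{e-qr} and $\deg(q_{l_j}r_{l_j})<0$, the degree of the first expression tends to $-\infty$ as $l\to\infty$ with $i$ fixed. In the second, the degrees of the products $q_{l_j}q_{k_j}$ increase strictly with $j$. So there is no cancellation at the top, and its degree is positive. This degree is also bounded as $l\to\infty$.

Let $\hat K$ be the ultrapower of $K$ along a nonprincipal ultrafilter on the indices $l$. A sequence in $K((1/z))$ with degrees bounded above has a coefficientwise limit in $\hat K((1/z))$, and taking the limit is a ring homomorphism. Let $\eta$ be the limit of $\eta_l$, and let $\Phi_i\in\hat K[z][X,Y]$ be the limit of $\Phi_{i,l}$. Note that $\eta$ does not depend on $i$. The two degree estimates give
$$\Phi_i(G_i,\eta)=0,\qquad\Phi_i(q_i/q_{i-1},\eta)\ne0 .$$
Thus $G_i$ is a root of the nonzero polynomial $\Phi_i(X,\eta)$, where $\Phi_i$ has degree at most $2$ in each of $X$ and $Y$, and at most $h$ in $z$.

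\smallskip\noindent\emph{Step 5: comparing heights.}
Suppose that $G$ is not quadratic over $K(z)$. A linear dependence over $\hat K$ among the series $z^iG^j$ gives one over $K$, so $G$ does not have degree at most two over $\hat K(z)$ either. Let $\mathbb E$ be an algebraic closure of $\hat K(z,G,\eta)$. Over $\hat K(z)$, the element $G$ is transcendental, or else separable of degree at least three. In either case there are automorphisms $\sigma_1,\sigma_2,\sigma_3$ of $\mathbb E$ that fix $\hat K(z)$ and take distinct values at $G$.

Let $K'$ be generated over $\hat K$ by a transcendence basis of $\mathbb E$ over $\hat K(z)$. Then $\mathbb E$ is an algebraic closure of the rational function field $K'(z)$, and it carries the Weil height $\hgt$; see \cite[Chapter 3]{Lang}. We use three standard properties of this height.
\begin{itemize}
\item The height of a sum, difference, product or quotient is at most the sum of the heights.
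\item The height of a root of a nonzero polynomial is at most the sum of the heights of its coefficients.
\item For coprime $\phi,\psi\in K'[z]$ we have $\hgt(\phi/\psi)=\max(\deg\phi,\deg\psi)$.
\end{itemize}

For $j=1,2,3$, the element $\sigma_jG_i$ is a root of the nonzero polynomial $\Phi_i(X,\sigma_j\eta)$. Hence $\hgt(\sigma_jG_i)$ is bounded independently of $i$. The M\"obius transformation
$$X\mapsto\frac{q_iX-p_i}{q_{i-1}X-p_{i-1}}$$
sends $\sigma_jG$ to $\sigma_jG_i$, and it sends $\infty$ to $q_i/q_{i-1}$. By the invariance of the cross ratio, $q_i/q_{i-1}$ is a fixed rational function of the six elements $\sigma_jG$ and $\sigma_jG_i$. Its height is therefore bounded. But $q_i$ and $q_{i-1}$ are coprime, so this height is $\nu_i$, which tends to infinity. This contradiction shows that $G$, and hence $F$, is quadratic.
\end{proof}

We remark that finite rank cannot be replaced by a single Somos relation in Theorem \ref{t-converse}. If the $d_k$ are unbounded and all at least $4$, then $P_nP_{n-2}=0$ for all $n\ge2$ by Lemma \ref{l-block}. Yet $F$ is not quadratic, by Step 1 and the first half of the theorem. We do not know whether a single relation suffices when every $h_n(F)$ is nonzero.

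\begin{thebibliography}{99}

\bibitem{AB} M.~O.~Avdeeva and V.~A.~Bykovskii, Hyperelliptic systems of sequences and functions, Dal'nevost. Mat. Zh. \textbf{16} (2016), 115--122.

\bibitem{Bel} N.~Beluhov, Diamond determinants and Somos sequences, arXiv:2602.24239.

\bibitem{BEH} H.~W.~Braden, V.~Z.~Enolskii and A.~N.~W.~Hone, Bilinear recurrences and addition formulae for hyperelliptic sigma functions, J. Nonlinear Math. Phys. \textbf{12} (2005), suppl.~2, 46--62.

\bibitem{BEL} V.~M.~Buchstaber, V.~Z.~Enolskii and D.~V.~Leykin, Kleinian functions, hyperelliptic Jacobians and applications, Rev. Math. Math. Phys. \textbf{10} (1997), no.~2.

\bibitem{CH} X.-K.~Chang and X.-B.~Hu, A conjecture based on Somos-4 sequence and its extension, Linear Algebra Appl. \textbf{436} (2012), 4285--4295.

\bibitem{CHX} X.-K.~Chang, X.-B.~Hu and G.~Xin, Hankel determinant solutions to several discrete integrable systems and the Laurent property, SIAM J. Discrete Math. \textbf{29} (2015), 667--682.

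\bibitem{CL} X.-K.~Chang and J.~Liu, Hankel determinants from quadratic orthogonal pairs for hyperelliptic functions and their applications, arXiv:2603.11670.

\bibitem{GX} I.~M.~Gessel and G.~Xin, The generating function of ternary trees and continued fractions, Electron. J. Combin. \textbf{13} (2006), R53.

\bibitem{Han} G.-N.~Han, Hankel continued fraction and its applications, Adv. Math. \textbf{303} (2016), 295--321.

\bibitem{HP} G.-N.~Han and E.~Pedon, Hankel continued fractions and Hankel determinants for $q$-deformed metallic numbers, arXiv:2502.05993.

\bibitem{Hone} A.~N.~W.~Hone, Continued fractions and Hankel determinants from hyperelliptic curves, Comm. Pure Appl. Math. \textbf{74} (2021), 2310--2347.

\bibitem{Kratt} C.~Krattenthaler, Hankel determinants of linear combinations of moments of orthogonal polynomials, II, Ramanujan J. \textbf{61} (2023), 597--627.

\bibitem{Lang} S.~Lang, Fundamentals of Diophantine Geometry, Springer, New York, 1983.

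\bibitem{LWZ} F.~Liu, Y.~Wang and Z.~Zhang, Hankel transform and $(\alpha,\beta)$ Somos-4 sequences, arXiv:2608.08703.

\bibitem{Okada} S.~Okada, Applications of minor summation formulas to rectangular-shaped representations of classical groups, J. Algebra \textbf{205} (1998), 337--367.

\bibitem{vdP} A.~J.~van der Poorten, Curves of genus 2, continued fractions, and Somos sequences, J. Integer Seq. \textbf{8} (2005), Article 05.3.4.

\bibitem{Stem} J.~R.~Stembridge, Nonintersecting paths, Pfaffians, and plane partitions, Adv. Math. \textbf{83} (1990), 96--131.

\bibitem{SX} R.~A.~Sulanke and G.~Xin, Hankel determinants for some common lattice paths, Adv. in Appl. Math. \textbf{40} (2008), 149--167.

\bibitem{WZ} Y.~Wang and Z.~Zhang, A sufficient condition for $(\alpha,\beta)$ Somos 4 Hankel determinants, arXiv:2305.05995.

\bibitem{Xin} G.~Xin, Proof of the Somos-4 Hankel determinants conjecture, Adv. in Appl. Math. \textbf{42} (2009), 152--156.

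\end{thebibliography}

\end{document}
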